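# Characteristic numbers of plane curves with a fixed complex structure

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Counting the plane curves of a family that pass through given points and touch given lines is a problem going back to Chasles and Zeuthen. The answers are the *characteristic numbers* of the family. Here the family consists of the plane models of one abstract curve. Let $C$ be a general complex curve of genus $g\ge2$. It has plane models of degree $d$ when $3d\ge 2g+6$, which we assume, and they depend on $n=3d-2g+2$ parameters. For $a+b=n$, let $N_{g,d}(a,b)$ count the irreducible nodal plane curves of degree $d$ with normalization $C$ that pass through $a$ general points and are tangent to $b$ general lines.

We compute $N_{g,d}(a,b)$ for all $g,d,a,b$ (see (1.5)). Most earlier work concerns $b=0$. The analogous numbers in genus $0$ were found in [KM, RT], and those in genus $1$ in [P1, I]. Katz, Qin and Ruan [KQR] treated genus $2$. Zinger corrected and completed their formula [Z1], and went on to genus $3$ [Z2]. With tangencies, genus $0$ is due to Pandharipande [P2], and genus $1$ to Aluffi [A] for cubics and to Nguyen [N] in general. Aluffi and Faber raise the question of tangencies for smooth plane curves of given moduli in [AF2]. We know of no earlier formula for the full set of these numbers in any genus $g\ge2$. The added difficulty is that multiple covers can satisfy tangency conditions with their branch points (compare [GKP]).

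To state the answer, let $\alpha=(\alpha_0,\alpha_1,\alpha_2)$, $s$, $t$ be variables, and put $\lambda_j=\alpha_0-\alpha_j$. For each irrational $r>1$ we use a series
$$W_r=x_1+x_2+U_r,\qquad U_r=\sum_{e\ge1}\sum_v c^r_{e,v}\,q^ex_1^{-v_1}x_2^{-v_2},\qquad c^r_{e,v}\in\mathbb Q(\alpha)[[s,t]], \tag{1.1}$$
where $v$ runs over the nonzero pairs of integers with
$$0\le v_1\le v_2\le e,\qquad v_2<r(v_1+1). \tag{1.2}$$
Each $c^r_{e,v}$ is a step function of $r$ that jumps only at fractions $l/k$ with $k,l\le e$. We write $r=\infty$ for $r>e$, and $r\pm$ for slopes just above or below a rational number $r$. Brackets denote extraction of a coefficient. Put $\Phi_0^r=1$ and
$$\Phi^r_e(\alpha;\xi_1,\xi_2,\hbar)=e!\,\hbar^e\sum_{v\ge0}\Big([q^ex_1^{-v_1}x_2^{-v_2}]\exp(U_r/\hbar)\Big)\prod_{j=1}^2\ \prod_{l=v_j+1}^e(\xi_j+l\hbar). \tag{1.3}$$
The coefficients are defined by three rules, which form a triangular linear recursion (Lemma 3.4).

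**(R1)** For $1\le k\le e$, $\hbar=-\lambda_1/k$ and all $\xi$,
$$\Phi^\infty_e(\alpha;\lambda_1,\xi,\hbar)=\exp\big(-k\alpha_2s+((k+1)\alpha_0+(k-1)\alpha_1)t\big)\,\Phi^\infty_{e-k}(\alpha_1,\alpha_0,\alpha_2;-\lambda_1,\xi-\lambda_1,\hbar).$$

**(R2)** $\Phi_e^\infty(\alpha;\lambda_1,\lambda_2,\hbar)$ is symmetric in $\alpha_1$ and $\alpha_2$.

**(R3)** For rational $r>1$, $\Phi_e^{r+}=\Phi_e^{r-}$ when $\xi_2-\lambda_2=r(\xi_1-\lambda_1)$.

**Theorem 1.4.** *For $g\ge2$, $3d\ge2g+6$ and $a+b=n$, the number $|\mathrm{Aut}\,C|\cdot N_{g,d}(a,b)/(a!\,b!)$ is the coefficient of $q^ds^at^bx_1^0x_2^0$ in*
$$\sum_{\mathfrak S_3}\frac{\exp((2g-2)\alpha_0t)}{\lambda_1\lambda_2(\lambda_2-\lambda_1)}\ \sum_{l/k<l'/k'}\frac{\xi_1\xi_2(\xi_2-\xi_1)\,\big(\det(\partial_i\partial_jW_r)\big)^g}{(k\zeta_2-l\zeta_1)(l'\zeta_1-k'\zeta_2)}. \tag{1.5}$$
*The first sum permutes $\alpha_0,\alpha_1,\alpha_2$. The second is over consecutive reduced fractions with $0\le k\le l\le d$, from $1/1$ to $1/0$, and $r$ lies between the two fractions. Here $\partial_j=x_j\,\partial/\partial x_j$, $\xi_j=\partial_jW_r$ and $\zeta_j=\lambda_j-\xi_j$, and each term is expanded in powers of $\xi_1,\xi_2$.*

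The $c^r_{e,v}$ turn out to be equivariant characteristic numbers of families of rational curves with prescribed behaviour at one point. This bears out the expectation in [KQR] that such curves govern the count in every genus. The genus enters (1.5) only through the $g$-th power of one factor, so the formula is also a composition law.

Our method keeps $C$ fixed and degenerates the map. We compactify the $PGL_3$-orbit of each net on $C$, in the spirit of [AF1] and [L], and localize with respect to the diagonal torus. At a fixed point, $C$ has shrunk to a point of the plane at two rates with ratio $r$, and rational tails carry the whole degree. The tails are described by the space of based rational maps and its factorization property [FM], while $C$ contributes only a de Jonquières number. Symmetry determines the shape of the limit, so multiple covers never have to be listed. Rule (R1) is a variant of the gluing identity of [Gi, LLY]. A similar dependence on a slope occurs in the counts of cuspidal rational curves in [MS].

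Section 2 proves (1.5) and works out the case of quartics. The proof uses three lemmas on rational curves and one dimension estimate on $C$, all established in Section 3.

## 2. Proof of (1.5)

We begin with notation. Let $\mathbb P^2=\mathbb P(V)$ have coordinates $X_0,X_1,X_2$, coordinate points $o_0,o_1,o_2$, lines $\ell_j=\{X_j=0\}$ and affine coordinates $y_j=X_j/X_0$. The diagonal torus $\mathbb T$ acts on the vector $o_i$ with weight $-\alpha_i$, so the tangent weights at $o_0$ are $\lambda_1,\lambda_2$.

Let $\mathbb F$ be the disjoint union of the spaces $\mathbb P(\mathrm{Sym}^iV^*)\times\mathbb P(\mathrm{Sym}^jV)$. Its points are pairs of a plane curve and a curve in the dual plane, and they can be multiplied. Let $\mathcal H,\mathcal T$ be the equivariant hyperplane classes and put $\beta=\exp(s\mathcal H+t\mathcal T)$. This class is multiplicative. Its value at $(X_2,1)$ is $\exp(-\alpha_2s)$, and at $(1,o_i)$ it is $\exp(\alpha_it)$.

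A stable map $\mu$ of positive degree defines a point $\gamma(\mu)\in\mathbb F$. The first entry is the image cycle. The second is the sum of the following divisors, in which a point of $\mathbb P^2$ stands for its pencil of lines:

- for each normalized noncontracted component, its push-forward by the Gauss map and the image of its ramification divisor;
- twice the image of each node;
- $2h-2$ times the image of each contracted component of geometric genus $h$.

On the pencil through a point outside the image, this sum cuts out the branch divisor of the projection in the sense of [FP]. Branch divisors are effective and vary algebraically, so $\gamma$ is well defined, algebraic on smooth parameter spaces, and continuous. For a one-pointed rational stable map sending its marked point to $x$, put $\gamma^+(\mu)=(1,x^2)\,\gamma(\mu)$.

Consider maps $\mu_\nu$ from a fixed smooth curve of genus $h$ whose defining triples of sections converge to a nonzero triple $f$. Along a subsequence, their graphs converge as stable maps. The limit consists of the map defined by $f$ and, at each base point of multiplicity $e$, a *tail*, that is, a one-pointed rational stable map of degree $e$. If $f$ defines the constant map to $o_0$, then
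$$\lim\gamma(\mu_\nu)=(1,o_0^{2h-2})\prod\gamma^+(\text{tail}). \tag{2.1}$$
Tails depend only on local data:

**(2.2)** Suppose $\mu'_\nu=g_\nu\mu_\nu$ on a disc about $p$, where the $g_\nu$ are holomorphic maps from the disc to $PGL(V)$ converging to $g_\infty$. Then the tail of $(\mu'_\nu)$ at $p$ is $g_\infty(p)$ times the tail of $(\mu_\nu)$.

Indeed, the graphs differ by convergent automorphisms of $\text{disc}\times\mathbb P^2$. The two domains need not agree outside the disc.

By the Brill–Noether and Gieseker–Petri theorems [ACGH], each $G^2_e(C)$ is empty or smooth of dimension $3e-2g-6$. Let $M$ be the variety of triples $f=(f_0,f_1,f_2)$ of independent sections of a line bundle of degree $d$, up to isomorphism. It is a $PGL(V)$-bundle over $G^2_d(C)$, hence smooth of dimension $n$. The triples with $k\ge1$ base points, of multiplicities $e_i$, form a set of dimension at most
$$n+k-3\textstyle\sum e_i. \tag{2.3}$$
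Multiple covers also have dimension less than $n$, by Lemma 3.5. As $C$ varies, the remaining triples give $(3d+g-1)$-dimensional families of plane curves of geometric genus $g$, whose general members are nodal [Za]. So the normalization maps of nodal curves form a dense open set $M^\circ\subset M$.

Let $\overline M$ be a compactification of $M$, and let $Y\subset\overline M\times\mathbb F$ be the closure of the graph of $\gamma$. Then
$$|\mathrm{Aut}\,C|\cdot N_{g,d}(a,b)=\int_Y\mathcal H^a\mathcal T^b. \tag{2.4}$$
To see this, note that no curve contains every point and no dual curve contains every line. Hence $n$ general conditions meet only over $M^\circ$. There both entries of $\gamma$ are reduced, so the incidence scheme in $M^\circ\times(\mathbb P^2)^a\times(\check{\mathbb P}^2)^b$ is reduced, and so is its general fibre. Each curve comes from $|\mathrm{Aut}\,C|$ maps.

Next we set up the degenerations. Let $\Sigma$ be a smooth fan subdividing the cone $0\le w_1\le w_2$ and containing the rays through all $(k,l)\neq0$ with $0\le k\le l\le d$. Let $B$ be its toric surface. Its torus acts on $\mathbb P^2$ by $\tau=\mathrm{diag}(1,\tau_1,\tau_2)$. Given a rational map $\gamma:Z\dashrightarrow\mathbb F$, let $\Gamma(Z)\subset B\times Z\times\mathbb F$ be the closure of $\{(\tau,P,\tau\gamma(P))\}$.

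For $\Sigma$ fine enough, $\Gamma(Z)$ is flat over $B$: compactify $Z$ and require the orbit map of the graph in the Hilbert scheme to extend to $B$. Fix one $\Sigma$ that works for the finitely many $Z$ below. For a two-dimensional cone $\sigma$, let $\Lambda^\sigma(Z)$ be the cycle of the fibre over the corresponding fixed point. It is invariant under $\mathbb T$ acting on $\mathbb F$ alone. For any integral $w$ interior to $\sigma$, it is the limit of the graphs of $\tau\gamma$ along $\tau_j=\varepsilon^{w_j}$, $\varepsilon\to0$.

Such limits can be compared as follows. Let $\gamma_\varepsilon,\gamma'_\varepsilon$ be maps from $Z$ to projective varieties, meromorphic in $Z$ and $\varepsilon$. The limit of the graphs of $(\gamma_\varepsilon,\gamma'_\varepsilon)$ pushes forward to the limits $\Lambda$ and $\Lambda'$ of the separate graphs, since specialization commutes with proper push-forward. Hence, locally on $Z$ in the classical topology:

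**(2.5)** If a morphism $\psi$ satisfies $\lim\gamma_\varepsilon=\psi(\lim\gamma'_\varepsilon)$ along all convergent sequences with $\varepsilon\to0$, then $\Lambda=\psi_*\Lambda'$.

For an effective divisor $D$ on a smooth curve $X$, let $\mathcal P_D=H^0(\mathcal O_D(D))$ be the space of principal parts. Let $Z_e(X)$ be the $3e$-dimensional variety of triples $(D,P_1,P_2)$ with $\deg D=e$ and $P_j\in\mathcal P_D$. A point of $Z_e=Z_e(\mathbb A^1)$ is given by a monic polynomial $Q(z)$ of degree $e$ and fractions $P_j=R_j/Q$ with $\deg R_j<e$. The map $[Q:R_1:R_2]$ sends the marked point $\infty$ to $o_0$, and we equip $Z_e$ with the rational map $\gamma^+$. Over a neighbourhood of a divisor $\sum e_ip_i$ with distinct $p_i$, local coordinates identify $Z_e(X)$ with an open subset of $\prod Z_{e_i}$.

A *type* of degree $e$ is a sequence $\mathbf m=((e_i,v_i))_{i=1}^k$ with $e_i\ge1$, $\sum e_i=e$ and $0\le v_{i1}\le v_{i2}\le e_i$. For $(p_i)\in X^k$ put
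$$D=\textstyle\sum e_ip_i,\qquad D_j=\sum v_{ij}p_i,\qquad d_j=\deg D_j.$$
The vector bundle $\mathcal P_{D_1}\oplus\mathcal P_{D_2}$ over $X^k$ maps finitely to $Z_e(X)$. Let $A_{\mathbf m}$ be the push-forward of its fundamental cycle. Lemma 3.1 gives $\mathbb T$-invariant cycles $S^\sigma_{e,v}$ on $\mathbb F$ such that, for $e\le d$,
$$\Lambda^\sigma(Z_e)=\sum_{\deg\mathbf m=e}\frac1{k!}\,A_{\mathbf m}\times S^\sigma_{\mathbf m},\qquad S^\sigma_{\mathbf m}=\prod_iS^\sigma_{e_i,v_i}. \tag{2.6}$$
The last product is taken by pushing forward along multiplication in $\mathbb F$.

Let $\mathrm{Fl}\to G^2_d(C)$ be the bundle of complete flags in the net, and let $\pi:M\to\mathrm{Fl}$ send $f$ to $\langle f_0\rangle\subset\langle f_0,f_1\rangle$. On $\mathrm{Fl}$ put
$$F_j=\mathrm{Hom}\big(\langle f_0\rangle,\langle f_0,\dots,f_j\rangle/\langle f_0\rangle\big),\qquad \xi_j=-c_1(F_j/F_{j-1}).$$
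Thus $F_j$ is spanned by the principal parts of $\varphi_1,\dots,\varphi_j$, where $\varphi_i=f_i/f_0$.

For $\mathbf m$ of degree $d$, let $\mathrm{Fl}_{\mathbf m}\to C^k$ be the variety of flags $F_1\subset F_2$ with $F_j\subset\mathcal P_{D_j}$ of dimension $j$. The coboundary $\mathcal P_D\to H^1(\mathcal O_C)$ defines a section of $F_2^*\otimes H^1(\mathcal O_C)$. By Lemma 3.5 it vanishes in the expected codimension $2g$. Each zero determines a flag of sections of $\mathcal O(D)$ beginning with $\langle1\rangle$. Let $\overline A_{\mathbf m}$ be the push-forward to $\mathrm{Fl}$ of the cycle of zeros.

**Lemma 2.7.** $\displaystyle\Lambda^\sigma(M)=\sum_{\deg\mathbf m=d}\frac1{k!}\,\pi^*\overline A_{\mathbf m}\times(1,o_0^{2g-2})S^\sigma_{\mathbf m}$.

*Proof.* Let $Z'\subset Z_d(C)$ be the open set where $P_1,P_2$ are independent. Let $Z''\subset Z'$ be the zero scheme of the coboundary map to $H^1(\mathcal O_C)^2$. Taking $\operatorname{div}f_0$ and the principal parts of $\varphi_1,\varphi_2$ makes $M$ an $\mathbb A^2$-bundle over $Z''$. So $Z''$ is smooth of codimension $2g$.

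Work near a divisor $\sum e_ip_i$, where $Z_d(C)$ is open in $\prod Z_{e_i}$. Let $\gamma'_\varepsilon$ be the product of the maps $\tau\gamma^+$ on the factors. On a disc about $p_i$, the map $\tau f$ and its local model differ by adding $\tau_j$ times a bounded holomorphic function to $y_j$. By (2.2) they have the same tail. By (2.1) and (2.5), it suffices to find the limit of the graphs of $\gamma'_\varepsilon$ over $Z''$.

Let $\Gamma$ be the closure of the union of the graphs of $\gamma'_\varepsilon$ over $Z'$, as a family over the $\varepsilon$-line. It has dimension $3d+1$, and its fibre $\Gamma_0$ is the product of the cycles (2.6). Intersect $\Gamma$ with the preimage of $Z''$. Where $\varepsilon\ne0$ and there are no base points, we get the graph over $Z''$ with multiplicity one.

The rest of the intersection has dimension at most $3d-2g$. For $\varepsilon=0$ this is Lemma 3.5. For $\varepsilon\ne0$, a point of $\Gamma$ over a triple with $k\ge1$ base points is determined by $k$ tails. A tail of degree $e'$ attached at a given point of $\mathbb P^2$ has at most $3e'-2$ moduli. So (2.3) bounds the dimension by $(n-k)-2+1\le3d-2g$.

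The intersection is therefore proper and equals the closure of the graph over $Z''$. Intersecting with $\varepsilon=0$ and exchanging the order, the required limit is $\Gamma_0\cdot Z''$. Finally, $A_{\mathbf m}\cdot Z''$ pulls back to $\pi^*\overline A_{\mathbf m}$ on $M$. ∎

The next lemma is a version of de Jonquières' formula for two divisors.

**Lemma 2.8.** *Let $W$ have the form (1.1) with arbitrary coefficients $c_{e,v}$. For a power series $\psi(\xi_1,\xi_2)$, put $\tilde\psi=\xi_1\xi_2(\xi_2-\xi_1)\psi$. Then*
$$\sum_{\deg\mathbf m=d}\frac{\prod_ic_{e_i,v_i}}{k!}\int_{\overline A_{\mathbf m}}\psi=[q^dx_1^0x_2^0]\ \tilde\psi(\partial_1W,\partial_2W)\,\big(\det(\partial_i\partial_jW)\big)^g.$$

*Proof.* The integral over $\overline A_{\mathbf m}$ is that of $(\xi_1\xi_2)^g\psi$ over the tower of projective bundles $\mathrm{Fl}_{\mathbf m}$. Let $\mathsf s$ denote the Segre class. Since $\mathsf s(\mathcal P_{D_2}/F_1)=(1-\xi_1)\,\mathsf s(\mathcal P_{D_2})$, pushing forward to $C^k$ replaces each monomial $\xi_1^{m_1}\xi_2^{m_2}$ of $\tilde\psi$ by $\prod_j\mathsf s_{m_j+g-d_j}(\mathcal P_{D_j})$.

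Add $d_1+d_2$ further factors $C$ for the zeros of $\varphi_1$ and $\varphi_2$. To the three groups of factors attach the vectors $u_i=-v_i$, $(1,0)$ and $(0,1)$ respectively. Let $\eta_i$ be the point class of the $i$-th factor. Let $\Theta_j$ be the pull-back of the point class of $\mathrm{Pic}^0(C)$ under $(p_i)\mapsto\mathcal O(\sum u_{ij}p_i)$.

The bundle $\mathcal P_{D_j}$ has the Chern classes of $R\Gamma(C,\mathcal O(D_j))$, and $\mathcal O(D_j)$ is the normalized Poincaré bundle twisted by $\sum_{i\le k}v_{ij}\eta_i$. The Picard bundle has Chern class $\exp(-\theta)$. Together with Poincaré's formula [ACGH, I.5 and VII.4], this shows that $\mathsf s_{m+g-d_j}(\mathcal P_{D_j})$ is the push-forward of $(\sum_iu_{ij}\eta_i)^m\,\Theta_j/d_j!$ along the $d_j$ factors belonging to $\varphi_j$.

In a symplectic basis $a_\nu,b_\nu$ of $H^1(C)$,
$$\Theta_j=\prod_{\nu=1}^g\Big(\sum_iu_{ij}a^{(i)}_\nu\Big)\Big(\sum_iu_{ij}b^{(i)}_\nu\Big).$$
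Only monomials in which $a_\nu^{(i)}$ and $b_\nu^{(i)}$ occur together contribute to our integral. So each $\nu$ contributes to $\Theta_1\Theta_2$ the factor $\sum_{i<i'}\det(u_i,u_{i'})^2\eta_i\eta_{i'}=\det(\sum_i\eta_iu_iu_i^T)$. Hence
$$\int_{\overline A_{\mathbf m}}\psi=\frac1{d_1!\,d_2!}\Big[\prod\eta_i\Big]\ \tilde\psi\Big(\sum\eta_iu_i\Big)\det\Big(\sum\eta_iu_iu_i^T\Big)^g.$$
The $u_i$ are exponents of terms of $W$, and $\sum u_i=0$. The sum over $\mathbf m$ is thus the Taylor expansion of the right side of the lemma in the terms of $W$. ∎

*Proof of* (1.5): The cone $0\le w_1\le w_2$ is a Weyl chamber of $PGL(V)$, so $\Sigma$ defines a smooth toroidal compactification of this group. Let $\overline M\to G^2_d(C)$ be the associated bundle. Let $N$ be the group of lower unipotent matrices. The local structure theorem [BK, §6.2] gives the following description.

An open subset of $\overline M$ is a bundle over $\mathrm{Fl}$ with fibre $N\times B$, and $(u,\tau,f)\mapsto u\tau f$ extends to a smooth map from $N\times B\times M$ onto it. The $\mathbb T$-fixed locus in this open set consists of one copy $\mathrm{Fl}_\sigma$ of $\mathrm{Fl}$ for each $\sigma$, where $u=1$ and $\tau$ is the fixed point of $\sigma$. The other fixed components of $\overline M$ arise by permuting coordinates.

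The preimage of $Y$ under this smooth map is isomorphic to $N\times\Gamma(M)$. So $Y$ meets $\mathrm{Fl}_\sigma\times\mathbb F$ properly, in the cycle whose pull-back by $\pi$ is $\Lambda^\sigma(M)$. Since $y_j=\tau_j\varphi_j$, the coordinate $\tau_j$ takes values in a line bundle of class $\zeta_j=\lambda_j-\xi_j$. If $\sigma$ is spanned by $(k,l)$ and $(k',l')$ with $kl'-k'l=1$, the normal bundle of $\mathrm{Fl}_\sigma$ therefore has Euler class $\lambda_1\lambda_2(\lambda_2-\lambda_1)E_\sigma$, where
$$E_\sigma=(k\zeta_2-l\zeta_1)(l'\zeta_1-k'\zeta_2).$$
Localization on $\overline M$ and Lemma 2.7 give
$$\int_Y\beta=\sum_{\mathfrak S_3}\frac{\exp((2g-2)\alpha_0t)}{\lambda_1\lambda_2(\lambda_2-\lambda_1)}\sum_\sigma\sum_{\deg\mathbf m=d}\frac1{k!}\prod_i\int_{S^\sigma_{e_i,v_i}}\!\!\beta\ \cdot\int_{\overline A_{\mathbf m}}\frac1{E_\sigma}.$$
By Lemma 3.4, $\int_{S^\sigma_{e,v}}\beta=c^r_{e,v}$ for $(1,r)\in\sigma$. Lemma 2.8 evaluates the sum over $\mathbf m$. Between consecutive fractions of Theorem 1.4, $W_r$ is constant modulo $q^{d+1}$. There the sum over $\sigma$ telescopes, because
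$$\frac{\zeta_1}{E_\sigma}=\frac{k}{k\zeta_2-l\zeta_1}-\frac{k'}{k'\zeta_2-l'\zeta_1}.$$
Consecutive fractions in the theorem also satisfy $kl'-k'l=1$, so we obtain (1.5). Now apply (2.4). ∎

We close with an example and a remark. Let $g=3$ and $d=4$. Then $\overline A_{\mathbf m}\neq0$ only if $d_2=4$, $d_1\ge3$ and all $e_i\le3$. These cycles are the classical loci of flags attached to a quartic, which has class $12$, $24$ flexes and $28$ bitangents. Put $\nu=\lambda_2-\lambda_1$ and
$$I=\frac{1-\mathrm e^{-\nu s}}{\nu},\quad I'=\frac{1-\mathrm e^{-\lambda_2s}}{\lambda_2},\quad K=\frac{1-\mathrm e^{-\lambda_1t}}{\lambda_1},\quad K'=\frac{1-\mathrm e^{-\lambda_2t}}{\lambda_2},$$
$$J=\frac{I-\mathrm e^{-2\lambda_1t}I'}{\lambda_1},\qquad J'=\frac{K-\mathrm e^{-2\nu s}K'}{\nu}.$$
Up to the factor $\exp(e(2\alpha_0t-\alpha_2s))$, the coefficients needed are as follows.

- $c_{1,(1,1)}=1$, $c_{2,(2,2)}=K$, $c_{3,(3,3)}=\frac32K^2$ and $c_{1,(0,1)}=I$.
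- $c_{2,(1,2)}$ is $J+\frac12K^2$ for $r>2$, and $J'+\frac12I^2$ for $r<2$.
- $c_{3,(2,3)}$ is $2KJ+\frac43K^3$ for $r>2$. Its jump at $r=2$ is that of $c_{2,(1,2)}$ divided by $2\lambda_1-\lambda_2$. For $r<\frac32$ it is $IJ'+\frac16I^3+\frac3{2\nu}(K^2-\mathrm e^{-3\nu s}K'^2)$.

Substitution gives:

| $b$ | $N_{3,4}(8-b,b)$ | $b$ | $N_{3,4}(8-b,b)$ | $b$ | $N_{3,4}(8-b,b)$ |
|---|---|---|---|---|---|
| 0 | 14,280 | 3 | 2,650,704 | 6 | 120,130,080 |
| 1 | 85,680 | 4 | 11,868,192 | 7 | 252,827,568 |
| 2 | 489,888 | 5 | 42,814,800 | 8 | 406,758,744 |

The first entry is the number found in [AF1] and [Z2]. By duality, the last is the degree of the orbit closure of the dual curve, which has degree $12$, $28$ nodes and $24$ cusps. It agrees with the formula of [AF2] for such a curve.

We have not been able to extend Theorem 1.4 to higher-dimensional projective spaces. This method would need Lemma 3.5 for three or more functions, and our proof of that lemma is special to the plane.

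## 3. Limits of rational curves and constraints on poles

We first describe the limit cycles of the local model and bound the pole orders that occur in them. We then derive the recursion, and finish with the estimate on $C$.

### 3.1. Limits of rational plane curves

**Lemma 3.1.** *There are effective $\mathbb T$-invariant cycles $S^\sigma_{e,v}$ of dimension $3e-1-v_1-v_2$, for $0\le v_1\le v_2\le e$, such that (2.6) holds. Their components are invariant under $y_1\mapsto y_1+cy_2$.*

*Proof.* We use induction on $e$. Near a divisor $\sum e_ip_i$ with at least two distinct points, (2.1), (2.2) and (2.5) show that $\Lambda^\sigma(Z_e)$ is the product of the $\Lambda^\sigma(Z_{e_i})$. This gives the terms of (2.6) with $k\ge2$.

Every remaining component lies over the locus $Q=(z-p)^e$. Translations of $z$ preserve $\gamma^+$. So such a component is swept out by the translates of a $(3e-1)$-dimensional component $K$ of the set
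$$\Lambda_0=\operatorname{supp}\Lambda^\sigma(Z_e)\cap\{Q=z^e\}.$$
The following three connected groups preserve $\Lambda_0$, and hence $K$.

(i) Multiply $P_j$ by a unit $u_j$ of $\mathbb C[z]/(z^e)$, fixing the point of $\mathbb F$. To see this, lift $u_j$ to a polynomial, and for $Q$ near $z^e$ replace $P_j$ by the principal part of $u_jP_j$. By (2.2) this moves the tail by $\mathrm{diag}(1,u_1(0),u_2(0))$, which can be undone by $\mathbb T$-invariance.

(ii) Replace $P_2$ by $P_2+cP_1$, fixing the point of $\mathbb F$. This changes $y_2$ by $c(\tau_2/\tau_1)y_1$, and $\tau_2/\tau_1\to0$.

(iii) Apply $y_1\mapsto y_1+cy_2$ to $\mathbb F$, fixing $P_1,P_2$. This is the limit of $P_1\mapsto P_1+c(\tau_2/\tau_1)P_2$.

The group (i) has finitely many orbits on the pairs $(P_1,P_2)$, indexed by the two pole orders. Hence $K=(\mathcal P_{v_1\cdot0}\oplus\mathcal P_{v_2\cdot0})\times S$ for some $v$ and some $S\subset\mathbb F$ of dimension $3e-1-v_1-v_2$. By (ii), $v_1\le v_2$. By (iii), $S$ has the stated invariance. Let $S^\sigma_{e,v}$ be the sum of these $S$ with their multiplicities. ∎

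### 3.2. Constraint on the pole orders

**Lemma 3.2.** *If $S^\sigma_{e,v}\ne0$, then $v\ne0$ and $v_2w_1\le(v_1+1)w_2$ for all $w\in\sigma$.*

*Proof.* We may take $w$ integral and interior to $\sigma$. Let $F$ be a general point of a component $S$ of $S^\sigma_{e,v}$. Choose polynomials $P_j$ in $1/z$ of degree $v_j$ without constant term. By (2.6) there is a sequence of maps of degree $e$,
$$\mu_\varepsilon=(y_1,y_2)=(\varepsilon^{w_1}P_{1,\varepsilon},\ \varepsilon^{w_2}P_{2,\varepsilon}),\qquad\varepsilon\to0,$$
with $\gamma^+(\mu_\varepsilon)\to F$ and $P_{j,\varepsilon}\to P_j$ on compact subsets of $\mathbb P^1\setminus\{0\}$. We may assume that the graphs converge. Let $\mu$ be the limit map.

Let $E_0$ be the connected component of $\mu^{-1}(o_0)$ containing the parametrized line. The rest of $\mu$ consists of one-pointed stable maps $\mu_i$ of degrees $e_i$, each marked on a noncontracted component, and $F=\prod\gamma^+(\mu_i)$. By the invariance in Lemma 3.1, the plane curve of $F$ does not contain $\ell_1$. So $y_1$ vanishes to a finite order $m_i\ge1$ at the marked point of $\mu_i$. Put $m=\sum m_i$.

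Define the contact $n_i\ge1$ of $\mu_i$ with $\ell_2$ as in [Ga]. Let $E_i$ be the connected component of $\mu_i^{-1}(\ell_2)$ through the marked point. If $E_i$ is a point, $n_i$ is the vanishing order of $X_2$ there. Otherwise $n_i$ is the degree of $\mu_i$ on $E_i$ plus the vanishing orders of $X_2$ on the adjacent components where they meet $E_i$.

Let $|c|=1$. By conservation of degree, exactly $\sum n_i$ solutions of $y_2=c\varepsilon^{w_2}$ specialize to $E_0\cup\bigcup E_i$. They include those tending to the $v_2$ roots of $P_2=c$. Thus $v_2\le\sum n_i$.

We now count the moduli of $\mu_i$, fixing all discrete data. If its domain has $\delta$ nodes, the pointed domain has $-2-\delta$ moduli, with automorphisms counted negatively. The section $X_0$ has $e_i+1$ parameters, and $X_1$ has $e_i+1-m_i$. The section $X_2$ has $e_i+1-n_i$ parameters if $E_i$ is a point. Otherwise it has $e_i-n_i+\delta'$, where $\delta'\le\delta$ components are adjacent to $E_i$. After dividing by scalars, $\mu_i$ has at most $3e_i-m_i-n_i$ moduli.

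There are finitely many possible discrete data and $F$ is general in $S$. Therefore
$$3e-1-v_1-v_2=\dim S\le3e-m-\textstyle\sum n_i. \tag{3.3}$$
It follows that $v\ne0$ and $m\le v_1+1$.

It remains to prove $v_2w_1\le mw_2$. Enlarge $E_0$ by small discs $|y_1|<\rho$ about the marked points of the $\mu_i$. For small $\varepsilon$ this set deforms to a domain $\Omega_\varepsilon\subset\mathbb P^1$ on which $|y_2|<1$, and which $y_1$ maps properly with degree $m$ onto the disc of radius $\rho$. Put
$$G_\varepsilon(x,y)=\prod_{z\in\Omega_\varepsilon,\ y_1(z)=x}(y-y_2(z)),$$
where points are counted with multiplicity. This function is holomorphic, monic of degree $m$ in $y$, and bounded by $2^m$ for $|y|\le1$.

For $|c|=1$, the roots of $P_2=c$ give $v_2$ zeros of $G_\varepsilon(\,\cdot\,,c\varepsilon^{w_2})$ of size $O(|\varepsilon|^{w_1})$. By the Schwarz lemma, $|G_\varepsilon(0,c\varepsilon^{w_2})|=O(|\varepsilon|^{v_2w_1})$, uniformly in $c$. Since $G_\varepsilon(0,y)$ is monic, the maximum over $c$ is at least $|\varepsilon|^{mw_2}$. Hence $v_2w_1\le mw_2$. ∎

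### 3.3. The recursion

**Lemma 3.4.** *Exactly one family of coefficients as in Section 1 satisfies (R1)–(R3). For $e\le d$ and $(1,r)\in\sigma$ it is given by $c^r_{e,v}=\int_{S^\sigma_{e,v}}\beta$.*

*Proof.* Define $c^\sigma_{e,v}$ by these integrals and $\Phi_e^\sigma$ by (1.3). Lemmas 3.1 and 3.2 give (1.2).

Enlarge $\mathbb T$ by three factors $\mathbb C^*$ that scale $z$, $P_1$ and $P_2$. The coefficient of $z^{e-l}$ then has weight $l\hbar$ in $Q$ and weight $\xi_j+l\hbar$ in $R_j$, where $\xi_1,\xi_2,\hbar$ are now equivariant parameters. Let the enlarged torus act on $B$ with weights $\lambda_j-\xi_j$. It preserves $\Gamma(Z_e)$.

By the *class* of an invariant cycle on $Z_e\times\mathbb F$ we mean the push-forward to the affine space $Z_e$ of its product with $\beta$. By localization, $A_{\mathbf m}$ has equivariant class $e!\,\hbar^{e-k}\prod_j\prod_{l=d_j+1}^e(\xi_j+l\hbar)$ in $Z_e$. So (2.6) says that $\Lambda^\sigma(Z_e)$ has class $\Phi_e^\sigma$. By flatness, if a subtorus fixes a connected subvariety of $B$ pointwise, the fibres over that subvariety all have the same class for the subtorus.

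Apply this to the invariant curve joining the fixed points of two adjacent cones. This gives (R3) at every interior ray of $\Sigma$. Next apply it to the subtorus $\xi=\lambda$, which fixes all of $B$. The fibre over $\tau=1$ is the closure of the graph of $\gamma^+$, which is symmetric in the indices $1,2$. This gives (R2).

For (R1), use the invariant curve of the ray $(0,1)$. It shows that $\Phi^\infty_e|_{\xi_1=\lambda_1}$ is the class of the limit along $\tau=\mathrm{diag}(1,1,\varepsilon)$. On the smaller torus $\lambda_1+k\hbar=0$, we may compute this class at the fixed point
$$P_*=(Q,R_1,R_2)=(z^e,z^{e-k},0).$$
On an étale neighbourhood of $P_*$, factor $R_1=uQ'$ with $Q'$ monic of degree $e-k$ and prime to $u$. The principal parts of $Q/R_1$ and $R_2/R_1$ along $Q'$ define a smooth map to $Z_{e-k}$, regarded as the local model at $o_1$. It sends $P_*$ to the origin and is equivariant for the weights $(-\lambda_1,\xi_2-\lambda_1,\hbar)$.

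Let the triple tend to $P_*$ and let $\varepsilon\to0$. Near $z=0$, the map $[Q:R_1:\varepsilon R_2]$ and its local model differ by a translation tending to $(z^k,0)$ in the affine coordinates at $o_1$. By (2.2) they have the same tail. Away from the tail, the first map tends to the $k$-fold cover $[z^k:1:0]$ of $\ell_2$, and the second to a constant. Their limits in $\mathbb F$ thus differ by the factor $(X_2^k,\,o_0^{k+1}o_1^{k-1})$. Restrict the limit of the joint graphs to $P_*$ by the refined Gysin map, and push forward to each of the two copies of $\mathbb F$. This gives (R1).

For uniqueness, suppose two solutions agree in degrees below $e$, and let $\delta_v$ be their differences in degree $e$. The corresponding $\Phi_e$ differ by $e!\,\hbar^{e-1}\Delta$, where
$$\Delta=\sum_v\delta_v\Pi_v,\qquad\Pi_v=\prod_j\prod_{l=v_j+1}^e(\xi_j+l\hbar).$$

First let $r=\infty$. At $\xi_1=\lambda_1=-k\hbar$, the $\Pi_v$ with $v_1<k$ vanish, and those with $v_1=k$ have distinct degrees in $\xi_2$. So (R1) for $k=e,e-1,\dots,1$ gives $\delta_v=0$ whenever $v_1\ge1$. Then $\Delta|_{\xi=\lambda}$ is divisible by $\prod_{l=1}^e(\lambda_1+l\hbar)$, and by (R2) also by $\prod_{l=1}^e(\lambda_2+l\hbar)$. Its degree in $\hbar$ is less than $2e$, so it vanishes. The remaining $\Pi_v$ have distinct degrees, so all $\delta_v=0$.

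Now cross a rational slope $r$ downward. By (R3), $\Delta$ vanishes on $\xi=\lambda+(u,ru)$, and each $v$ in it satisfies $v_2<r(v_1+1)$. Suppose some $\delta_v\neq0$. Choose such a $v$ with $v_1+v_2$ minimal, and then with $v_2$ maximal. Consider the part of $\Delta$ of top degree in $(u,\hbar)$. The form $ru+v_2\hbar$ divides every term except that of $v$. It does not divide that term, because $v_2/r<v_1+1$. This is a contradiction, and uniqueness follows.

Finally, suppose the slope of a ray of $\Sigma$ is not a fraction $l/k$ with $k,l\le e$. Then the strict inequality holds for the coefficients on both sides of the ray. The last argument and induction on $e$ show that $c^\sigma_{e,v}$ does not jump there. Since $d$ is arbitrary, existence follows in all degrees. ∎

### 3.4. Pairs of functions on a general curve

The birational case below is the normal-sheaf estimate of [Za, CH]. For a related statement about a single divisor, see [F].

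**Lemma 3.5.** *Let $C$ be general and let $\mathbf m$ be a type. The tuples $(p_1,\dots,p_k,\varphi_1,\varphi_2)$ with $\varphi_j\in H^0(\mathcal O_C(D_j))$ and $1,\varphi_1,\varphi_2$ independent form a set of dimension at most $k+d_1+d_2+2-2g$. Those with only simple poles and with $(\varphi_1,\varphi_2)$ not birational onto its image have dimension strictly below this bound.*

*Proof.* Each component is invariant under $\varphi_2\mapsto\varphi_2+c\varphi_1$. So at its general point the polar divisor of $\varphi_2$ contains that of $\varphi_1$. Merge coincident points, lower the $v_i$ to the actual pole orders, and forget the points that are not poles. This reduces us to distinct $p_i$, each a pole, with exact pole orders $v_i$. Now let $C$ vary. We must bound the dimension of a family of such tuples dominating $\mathcal M_g$ by $g-1+k+d_1+d_2$.

**Case (i):** $(\varphi_1,\varphi_2)$ is birational onto its image. The image determines the tuple up to finitely many choices. So at a general point of the reduced family, the map to the space of plane curves has injective differential. A tangent vector $\delta$ defines the meromorphic form
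$$\delta\varphi_1\,d\varphi_2-\delta\varphi_2\,d\varphi_1,$$
which is independent of the local trivialization of the family of curves. Trivializations that keep the $p_i$ fixed show that it lies in $H^0(K_C+D_1+D_2+\sum p_i)$, a space of dimension $g-1+k+d_1+d_2$. If the form is zero, the image curve is stationary to first order, so $\delta=0$. The bound follows.

**Case (ii):** $(\varphi_1,\varphi_2)$ has degree $m\ge2$ onto its image. Since $C$ is general, the image is rational and $2(m-1)\ge g$. Thus $\varphi_j$ is pulled back from a function of degree $d'_j=d_j/m$ on $\mathbb P^1$. Let $l\ge1$ be the number of distinct poles of these two functions. Independence forces $d'_1\ge1$ and $d'_2\ge2$.

The two functions depend on $l+d'_1+d'_2+2$ parameters. The cover $C\to\mathbb P^1$ has at most $2g-2+2m-(ml-k)$ branch points away from their poles. Subtract $3$ for $\mathrm{Aut}\,\mathbb P^1$. The total falls short of $g-1+k+d_1+d_2$ by
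$$(m-1)(l+d'_1+d'_2-2)-g\ \ge\ 2(m-1)-g\ \ge\ 0.$$
If all poles are simple, then $l=d'_2\ge2$ and the first inequality is strict. ∎
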